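\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
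\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\TTT}{\mathcal T}
\newcommand{\WWW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\simto}{\overset{\sim}{\rightarrow}}
\newcommand{\ps}{\par\smallskip}

\title[Varieties with the automorphism group of the affine space]
{Which varieties have the automorphism group of the affine space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected variety over an uncountable algebraically closed field
whose automorphism group is abstractly isomorphic to $\Aut(\AA^n)$, $n\geq 2$.
We show that $X\simeq\AA^n$ as soon as $\dim X\leq n$ or $X$ is quasi-affine.
In positive characteristic we prove, with no further hypothesis, that $\OO(X)$
is a polynomial ring in $n$ variables and that $X\to\AA^n$ is trivialized by a
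power of Frobenius. In characteristic zero, $X$ is a product $\AA^n\times Z$ if
it is normal, if it is seminormal and $n\geq3$, or if it is irreducible of
dimension $<2n$. In every characteristic we construct quasi-projective examples
which are not products; in positive characteristic they are smooth.

The central step is to produce non-constant regular functions on $X$ from an
action of the group of tame automorphisms of $\AA^n$.
\end{abstract}

\maketitle

\section{Introduction}

A space with many symmetries should be recognizable from the group which they
form. In algebraic geometry the basic test case for this principle is the affine
space $\AA^n$, whose automorphism group is infinite-dimensional for $n\geq2$.

Throughout, $k$ is an uncountable algebraically closed field of any
characteristic, and $n\geq2$. If $Z$ is a variety with $\OO(Z)=k$ and without
non-trivial automorphisms, then $\Aut(\AA^n\times Z)=\Aut(\AA^n)$. So the most
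one can ask for is the following.

\begin{question*}
Let $X$ be a connected variety such that $\Aut(X)$ and $\Aut(\AA^n)$ are
isomorphic as abstract groups. Is $X$ a product $\AA^n\times Z$ of this kind?
\end{question*}

Kraft \cite{Kra17} characterized $\AA^n$ among connected affine varieties by the
ind-group $\Aut(\AA^n)$. Abstract isomorphisms were treated by Kraft, Regeta and
van Santen \cite{KRS21}. For an irreducible quasi-projective complex variety $X$
they obtain $X\simeq\AA^n$ in two cases: when $\dim X\leq n$ and $X$ is smooth
with non-zero Euler characteristic and finite Picard group, and when
$\dim X\geq n$ and $X$ is quasi-affine and toric. Cantat, Regeta and Xie
\cite{CRX23} then settled the case of connected affine varieties over $k$.
More recently, Cantat, Kraft, Regeta and van Santen \cite{CKRS26b} characterized
$\AA^n$ among connected quasi-affine varieties of dimension $n$ by the derived
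length of the connected solvable subgroups of its automorphism group. For the
birational analogue of the problem see \cite{RUS24}.

Our result applies to varieties of any dimension, and they need not be
quasi-affine or even quasi-projective.

\begin{maintheorem*}
Let $X$ be a connected variety such that $\Aut(X)\simeq\Aut(\AA^n)$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{main:affine}
If $\dim X\leq n$, or if $X$ is quasi-affine, then $X\simeq\AA^n$.
\item\label{main:p}
Assume that $\operatorname{char}k>0$. Then $\OO(X)$ is a polynomial ring in $n$
variables, and $X\to\Spec\OO(X)\simeq\AA^n$ becomes a trivial fiber bundle after
base change by a power of the Frobenius morphism. Moreover, there is a finite
bijective morphism $\AA^n\times Z\to X$ where $Z$ is a variety with $\OO(Z)=k$.
\item\label{main:0}
Assume that $\operatorname{char}k=0$. Then $X\simeq\AA^n\times Z$ for a variety
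$Z$ with $\OO(Z)=k$ and trivial $\Aut(Z)$ if and only if $\OO(X)\neq k$. This
holds in each of the following cases:
\begin{enumerate}[label=$(\alph*)$]
\item\label{case:normal} $X$ is normal;
\item\label{case:semi} $X$ is seminormal and $n\geq3$;
\item\label{case:dim} $X$ is irreducible and $\dim X<2n$.
\end{enumerate}
\end{enumerate}
\end{maintheorem*}

For $n\geq2$, part~\ref{main:affine} contains the characterizations of $\AA^n$ in
\cite{KRS21} and \cite{CRX23}. It fails for $n=1$, as the cuspidal cubic in
$\PP^2$ shows. The next theorem says that the Question has a negative answer in
every characteristic. Thus the Frobenius morphism in \ref{main:p} is needed even
for smooth $X$, the hypotheses on the singularities in \ref{main:0} cannot be
dropped, and the bound $2n$ is optimal.

\begin{theorem}\label{thm:Examples}
There is an irreducible quasi-projective variety $X$ with
$\Aut(X)\simeq\Aut(\AA^n)$ which is not isomorphic to $\AA^n\times Z$ for any
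$Z$. If $\operatorname{char}k>0$, then $X$ can be chosen smooth. If
$\operatorname{char}k=0$, then $X$ can be chosen such that $\OO(X)=k$ and the
normalization of $X$ is a bijective morphism $\AA^n\times\PP^n\to X$.
\end{theorem}

We do not know whether case~\ref{case:semi} extends to $n=2$. We also do not
determine which twisted forms of $\AA^n\times Z$ occur in \ref{main:p}, and
countable base fields are not treated.

The proof of the Main Theorem has two main steps. Denote by $\Aff$ the group of
affine transformations of $\AA^n$ and by $\Tr=\{\tau_a\mid a\in k^n\}$ the group
of translations. If the polynomial $f$ does not involve $x_i$, let $e_i(f)$ be
the automorphism which adds $f$ to the $i$-th coordinate. The \emph{tame group}
$\Gamma\subseteq\Aut(\AA^n)$ is generated by $\Aff$ and the $e_i(f)$. By a
\emph{$\Gamma$-variety} we mean a variety with an action of $\Gamma$ which
restricts to an algebraic action of $\Aff$ and of each one-parameter group
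$c\mapsto e_i(cf)$. The first step makes the abstract isomorphism algebraic.

\begin{theorem}\label{thm:Algebraic}
Let $X$ be a variety and let $\theta\colon\Aut(\AA^n)\simto\Aut(X)$ be an
isomorphism. After composition with the automorphism of $\Aut(\AA^n)$ induced by
a suitable field automorphism of $k$, it turns $X$ into a $\Gamma$-variety.
\end{theorem}

If $X$ has a non-constant regular function, one can go on much as in
\cite{KRS21}. The real difficulty is that a priori it has none. This is the
subject of the second step.

\begin{theorem}\label{thm:Functions}
Let $X$ be a connected $\Gamma$-variety on which $\Tr$ acts non-trivially. Assume
that $\operatorname{char}k>0$, or that one of the conditions \ref{case:normal},
\ref{case:semi}, \ref{case:dim} holds. Then $\OO(X)\neq k$.
\end{theorem}

In characteristic $p$ the differential operators given by the action are linear
over $p^r$-th powers. As in the theory of $p$-curvature they have characteristic
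polynomials, and we obtain functions from the coefficients. In characteristic
zero, the assumption $\OO(X)=k$ allows us to define slopes of sheaves on a normal
variety $X$, and these bound the jets of vector fields. For $n\geq3$ we have a
more explicit construction which also works for seminormal $X$.

\section{Preliminary results}

Varieties are reduced, separated and of finite type over $k$, and points are
closed points.

\subsection{Algebraic subgroups of automorphism groups}
We use the terminology of \cite[\S2.2]{KRS21}. A map $B\to\Aut(X)$ from a variety
$B$ is a \emph{morphism} if the induced map $B\times X\to X$ is one. A subset of
$\Aut(X)$ is \emph{closed} if all its preimages under morphisms are closed;
centralizers are examples. For a subgroup $G$, the \emph{identity component}
$G^\circ$ is the union of those images of morphisms $B\to G$, with $B$
irreducible, which contain the identity. The group is \emph{connected} if
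$G=G^\circ$, and $\dim G$ is the supremum of $\dim B$ over all injective morphisms
$B\to G$.

\begin{lemma}\label{lem:Countable}
If $G\subseteq\Aut(X)$ is a closed subgroup, then $G/G^\circ$ is countable.
\end{lemma}

\begin{proof}
Choose a model $X_0$ of $X$ over a countable subfield $k_0$. Each automorphism of
$X$ comes from an $R$-automorphism of $X_0\times\Spec R$ by a base change
$R\to k$, where $R$ is a finitely generated $k_0$-algebra. Up to isomorphism there
are countably many such algebras and automorphisms. So $\Aut(X)$ is covered by the
images of countably many morphisms. The preimage of $G$ under each of them has
finitely many irreducible components, and each component maps into one coset of
$G^\circ$.
\end{proof}

The next result is due to Ramanujam \cite{Ram64} for irreducible $X$. For the
general case see \cite[\S1.2 and Proposition~2.4]{CKRS26a}.

\begin{theorem}\label{thm:Ramanujam}
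Let $G\subseteq\Aut(X)$ be a connected subgroup. Its orbits are irreducible and
locally closed. If $\dim G$ is finite, then $G$ is an algebraic group acting
algebraically on $X$, and every morphism $B\to\Aut(X)$ with image in $G$ is a
morphism of varieties $B\to G$.
\end{theorem}

\subsection{Functions on the normalization}
Let $\nu\colon\tilde X\to X$ be the normalization.

\begin{lemma}\label{lem:Descent}
Let $f\in\OO(\tilde X)$ be constant on the fibers of $\nu$. If
$\operatorname{char}k=p>0$, then $f^{p^r}\in\OO(X)$ for some $r$. If
$\operatorname{char}k=0$ and $X$ is seminormal, then $f\in\OO(X)$.
\end{lemma}

\begin{proof}
The morphism $\Spec\OO_X[f]\to X$ is finite and bijective. In characteristic $p$
it is therefore purely inseparable. In characteristic zero it is an isomorphism,
by the definition of seminormality.
\end{proof}

\subsection{Actions of the tame group}
The group $\Gamma$ is generated by connected algebraic groups. Hence the
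irreducible components and the normalization of a $\Gamma$-variety are again
$\Gamma$-varieties.

\begin{lemma}\label{lem:Stabilizers}
Let $X$ be a connected $\Gamma$-variety on which $\Tr$ acts non-trivially. Then
the stabilizer $\Tr_\xi$ is finite for every $\xi\in X$.
\end{lemma}

\begin{proof}
The differences $f(t+a)-f(t)$ generate a linear subspace of $k[t]$ which contains
all Hasse derivatives of positive order. So they generate $k[t]$ as a group, and
the same follows for the $(N+1)$-fold iterated differences. This gives:
\begin{itemize}
\item[$(*)$] a translation-stable subgroup $M\subseteq k[t]$ such that
$M+k[t]_{\leq N}=k[t]$ for some $N$ is equal to $k[t]$.
\end{itemize}
For $i\neq j$ identify $U_{ij}=\{e_i(f)\mid f\in k[x_j]\}$ with $k[t]$. It is the
union of the connected commutative algebraic groups $k[t]_{\leq N}$, whose orbits
through $\xi$ do not depend on $N$ for large $N$.

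Suppose that $\Tr_\xi$ is infinite. Then it surjects onto the $j$-th factor of
$k^n$ for some $j$, and $(*)$ shows that $U_{ij}$ fixes $\xi$ for all $i\neq j$.
In particular $\Tr_\xi$ surjects onto every factor, so all $U_{ij}$ fix $\xi$.
Now $(*)$ applies to the kernel of the action of $U_{ij}$ on
$\OO_{X,\xi}/\mm_\xi^r$, for every $r$. Hence $\Tr$ acts trivially on
$\OO_{X,\xi}$, and so on each irreducible component through $\xi$. Since $X$ is
connected, $\Tr$ acts trivially on $X$, a contradiction.
\end{proof}

In characteristic zero we write $\delta_i(f)$ for the vector field of the action
$c\mapsto e_i(cf)$ on a $\Gamma$-variety. It is linear in $f$. Conjugating $e_1(h)$
by $e_2(cf)$ and differentiating, we get
\begin{equation}\label{eq:Bracket}
[\delta_2(f),\delta_1(h)]=\pm\,\delta_1(f\cdot\partial h/\partial x_2)
\end{equation}
for $f\in k[x_3,\ldots,x_n]$ and $h\in k[x_2,\ldots,x_n]$, with a fixed sign. The
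same holds after permuting the indices.

\subsection{Slopes on varieties without functions}\label{sec:Slopes}
In this subsection $\operatorname{char}k=0$, and $X$ is a smooth irreducible
variety with $\OO(X)=k$ and function field $K$. No non-zero effective divisor is
principal, so the classes of such divisors span a cone in $\Pic(X)\otimes\QQ$
which does not contain $0$. By Zorn's lemma we can make $\Pic(X)\otimes\QQ$ a
totally ordered $\QQ$-vector space in which all these classes are positive.

For a non-zero torsion-free coherent sheaf $\EEE$ let $\deg\EEE$ be the class of
$\det\EEE$, and define the \emph{slope} $\mu(\EEE)=\deg\EEE/\rank\EEE$. The degree
is additive and does not decrease under inclusions of sheaves of equal rank.
Subsets of codimension $\geq2$ play no role and will be ignored. We check that two
classical facts remain true with these coefficients. The first argument follows
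\cite{CM20} and the second follows \cite{RR84}.

\begin{lemma}\label{lem:Slopes}
Let $\EEE\neq0$ be a torsion-free coherent sheaf on $X$.
\begin{enumerate}[label=$(\arabic*)$]
\item The slopes of the non-zero subsheaves of $\EEE$ have a maximum
$\mu_{\max}$, and there is a largest subsheaf of this slope.
\item Every non-zero subsheaf of $\EEE^{\otimes m}$ has slope
$\leq m\mu_{\max}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the rank. If $\mu(\EEE)$ is not the maximum, choose a
saturated subsheaf $\EEE'$ of largest rank with $\mu(\EEE')>\mu(\EEE)$. For
$\FFF\not\subseteq\EEE'$ we have $\mu(\FFF+\EEE')<\mu(\EEE')$, and so
$\FFF/(\FFF\cap\EEE')$ has slope $<\mu(\EEE')$. Hence the maximum for $\EEE'$ is
also the maximum for $\EEE$. A sum of two subsheaves of maximal slope has again
maximal slope.
\ps
(2) Passing to an exterior power, we may assume that the subsheaf $\FFF$ has rank
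one, and that $m\geq1$. Let $\omega\in\EEE_K^{\otimes m}$ span $\FFF_K$. Kempf's
optimal one-parameter subgroup of $\GL(\EEE_K)$ for $\omega$ is defined over $K$
\cite[Theorem~4.2]{Kem78}. It gives a grading $\EEE_K=V_1\oplus\cdots\oplus V_l$
with weights $r_1>\cdots>r_l$. Here $r_l\geq0$, since replacing negative weights
by $0$ would improve it. By \cite[Proposition~1.12]{RR84} the component $\omega_0$
of lowest weight of $\omega$ is semistable in the following sense. On the weight
space of $\omega_0$ there is a homogeneous polynomial $P$ of degree $e>0$ with
$P(\omega_0)\neq0$ which is a semi-invariant of $\prod\GL(V_i)$ with character
$\prod\det^{cr_i}$, for some rational $c>0$. The action of the scalars gives
$em=c\sum r_i\dim V_i$.

Let $\EEE_i\subseteq\EEE$ be the saturated subsheaf with generic fiber
$V_1\oplus\cdots\oplus V_i$. We can choose $P$ with rational coefficients. It then
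defines a non-zero homomorphism
$\FFF^{\otimes e}\to\bigotimes_i\det(\EEE_i/\EEE_{i-1})^{\otimes cr_i}$. With
$r_{l+1}=0$ we get
\[
e\deg\FFF\leq c\sum_i(r_i-r_{i+1})\deg\EEE_i
\leq c\mu_{\max}\sum_i(r_i-r_{i+1})\rank\EEE_i=em\mu_{\max}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:Algebraic} and Theorem~\ref{thm:Functions}}

\subsection{Proof of Theorem~\ref{thm:Algebraic}}
Put $u(a)=\theta(e_1(a))$ for $a\in k$ and $d(t)=\theta(\diag(t,1,\ldots,1))$ for
$t\in k^*$, so that $d(t)u(a)d(t)^{-1}=u(ta)$. As in \cite{KS13} and \cite{CRX23}
we exploit this relation; the way in which the field is recovered resembles
Poizat's theorem on definable fields \cite{Poi88}.

The group $e_1(k)$ is the centralizer of $\Tr$ and $e_1(x_2),\ldots,e_1(x_n)$. The
matrices $\diag(t,1,\ldots,1)$ form the centralizer of the diagonal torus and
$e_2(1),\ldots,e_n(1)$. Hence $U=u(k)$ and $H=d(k^*)$ are closed in $\Aut(X)$. By
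Lemma~\ref{lem:Countable} the group $U^\circ$ is non-trivial. It is normalized by
$H$, and so $U=U^\circ$.
\ps
(a) We claim that $\dim H\leq2\dim X$. Choose $\xi\in X$ such that
$A=\{a\in k\mid u(a)\xi=\xi\}$ is different from $k$.

First note that $r^{-1}A/A$ is finite if $r\in k^*$ and $rA\subseteq A$. Indeed,
$r^{-1}A$ is the stabilizer of $\eta=d(r)^{-1}\xi$, and $\dim U\eta=\dim U\xi$.
The orbit of $(\xi,\eta)$ in $X\times X$ maps bijectively onto $U\xi$. So its
projection to $U\eta$ is generically finite, and all fibers of this projection are
in bijection with $r^{-1}A/A$.

Suppose that $\dim H>2\dim X$. Taking a fiber of the orbit map of $\xi$ and
translating it, we find an irreducible variety $B$ with $\dim B>\dim X$ and an
injective morphism $B\to H$, $b\mapsto d(t_b)$, whose image fixes $\xi$. Then
$t_bA=A$ for all $b$. For $c\in k$ consider the morphism
\[
\varphi_c\colon B\to X,\qquad b\mapsto d(t_b)u(c)\xi=u(t_bc)\xi .
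\]
It is not injective, so $rc\in A$ for some $r=t_{b_1}-t_{b_2}\neq0$. Then
$rA\subseteq A$, and $t_bc\in r^{-1}A$ for all $b$. Thus $\varphi_c$ has finite
image and is constant. As $c$ was arbitrary, $(t_b-t_{b'})k\subseteq A$ for all
$b,b'\in B$. This contradicts $A\neq k$.
\ps
(b) By Theorem~\ref{thm:Ramanujam}, $H^\circ$ is an algebraic group. By
Lemma~\ref{lem:Countable} it has countably many orbits on $U$, say with
representatives $u_i$. Let $\beta\colon B\to U$ be an injective morphism with $B$
irreducible. The closed sets
$\{(b,h)\in B\times H^\circ\mid\beta(b)=hu_ih^{-1}\}$ project injectively to
$H^\circ$, and one of them dominates $B$ because $k$ is uncountable. Hence
$\dim U\leq\dim H^\circ$, and $U$ is an algebraic group on which $H^\circ$ acts
algebraically.

The action on $U\setminus\{1\}$ is free. So all its orbits are open, it is
transitive, and $H=H^\circ$. The group $H$ is affine, as it acts faithfully on $U$
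with a fixed point. Since $H$ is commutative, its orbit $U\setminus\{1\}$ is
affine too, which forces $\dim U=\dim H=1$. Having uncountably many automorphisms,
$U$ is isomorphic to $\GG_a$.
\ps
(c) Identify $U$ with $\GG_a$ in such a way that $u(1)=1$. Conjugation by $d(t)$
is linear, hence it is the multiplication by $u(t)$. So $u\colon k\to k$ is a field
automorphism. After twisting $\theta$ by its inverse, $a\mapsto u(a)$ is a
morphism, and $d(t)\mapsto t$ is a bijective homomorphism $H\to\GG_m$ of algebraic
groups. In characteristic $p$ we twist once more by a power of Frobenius. Then
$t\mapsto d(t)$ is a morphism as well.

A homomorphism from a connected algebraic group to $\Aut(X)$ which is a morphism
on a dense open subset is a morphism everywhere. This applies to
$c\mapsto\theta(e_1(cf))$, which equals $d(c)\theta(e_1(f))d(c)^{-1}$ for
$c\neq0$. Conjugation by permutations gives the same for all $e_i$ and for the
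diagonal torus. Finally it applies to $\Aff$, in which the product of $\Tr$, the
root subgroups and the torus, suitably ordered, is open.
\qed

\subsection{Spectra of differential operators}\label{sec:Spectra}
In this subsection and the next, $\operatorname{char}k=p>0$. For a ring $A$ we
write $A^Q$ for the subring of $Q$-th powers.

Let $\alpha$ run through the $\Gamma$-conjugates of the one-parameter groups
$c\mapsto e_i(cf)$. On an irreducible $\Gamma$-variety $Y$, the Taylor expansion
of $\alpha(\eps)^*$ is a homomorphism of sheaves of rings
\[
\rho_\alpha\colon\OO_Y\to\OO_Y[[\eps]],\qquad
\varphi\mapsto\sum_{i\geq0}\partial_\alpha^{(i)}(\varphi)\,\eps^i .
\]
An \emph{operator} is a non-empty word
$D=\partial_{\alpha_1}^{(i_1)}\cdots\partial_{\alpha_r}^{(i_r)}$ with all
$i_j\geq1$. Let $Q=Q(D)$ be the least power of $p$ which exceeds all $i_j$. Then
$D$ is linear over $Q$-th powers.

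Call a subalgebra $A\subseteq k(Y)$ \emph{stable} if it is preserved by $\Gamma$
and by all operators. For $A\subseteq\OO(Y)$ the first condition implies the
second. The fraction field $L$ of a stable algebra $A$ is stable, and we denote by
$P_{D,A}$ the characteristic polynomial of $D$ on the finite-dimensional
$L^Q$-vector space $L$.

\begin{lemma}\label{lem:NonConstant}
If $\Tr$ acts non-trivially on the stable algebra $A$, then some coefficient of
some $P_{D,A}$ is not $\Tr$-invariant.
\end{lemma}

\begin{proof}
Let $E^{(i)}$ and $F^{(i)}$ be the operators of the groups $c\mapsto e_1(cx_2)$ and
$c\mapsto e_2(cx_1)$. They generate the algebra of distributions of
$\SL_2\subset\Gamma$ \cite[II.1.12]{Jan03}. The diagonal torus of $\SL_2$ acts
non-trivially on $L$, since its normal closure in $\Gamma$ contains $\Tr$. So one
of its standard distributions $\binom{h}{i}$, $i\geq1$, is non-zero on $L$. This
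distribution is equal to its $p$-th power, and it is a linear combination of
non-empty words in the $E^{(i)},F^{(i)}$. By Levitzki's theorem a semigroup of
nilpotent matrices is triangularizable \cite[Theorem~2.1.7]{RR00}. Hence some such
word $D$ is not nilpotent on $L$. The $F^{(i)}$ are nilpotent and commute, so the
sum $m$ of the orders of the letters $E^{(i)}$ in $D$ is positive.

For $f\in k[x_2]$ let $D_f$ be the operator obtained from $D$ by using
$c\mapsto e_1(cf)$ in place of $c\mapsto e_1(cx_2)$. It is a homogeneous polynomial
function of degree $m$ in $f$. Put $N=[L:L^Q]$, choose a power $q>mN$ of $p$, and
set
\[
D(a,b)=D_{(x_2^q+b)(x_2+a)} .
\]
Its characteristic polynomial $P(a,b;t)\in L^Q[a,b,t]$ has degree $<q$ in $a$.
Translations along the $x_2$-axis commute with $e_2(cx_1)$, and
$(x_2^q+a^q)(x_2+a)=(x_2+a)^{q+1}$. Thus $D(a,a^q)$ is conjugate to $D(0,0)$ by a
translation.

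If the lemma were false, we would get $P(a,a^q;t)=P(0,0;t)$ for all $a\in k$. By
the degree bound, $P(a,b;t)$ would then not depend on $a$ and $b$. But
$D(0,b)=b^mD+(\text{terms of lower degree in }b)$. So for $j\geq1$ the coefficient
of $t^{N-j}$ in $P_{D,A}$ is the coefficient of $b^{mj}t^{N-j}$ in $P(0,b;t)$,
which would be zero. Hence $D$ would be nilpotent, a contradiction.
\end{proof}

If $Y$ is normal, then the coefficients of $P_{D,k(Y)}$ lie in $\OO(Y)^Q$, because
$D$ preserves the coherent $\OO_Y^Q$-module $\OO_Y$. This already proves
Theorem~\ref{thm:Functions} for normal $X$. For the general case we need a version
of the roots of $P_{D,A}$ which does not change under inseparable extensions.

Let $\Omega$ be an algebraic closure of $L$ and let $L^s\subseteq\Omega$ be the
separable closure. By Hensel's lemma and by taking $p$-th roots, each $\rho_\alpha$
extends uniquely to a homomorphism $\Omega\to\bigcup_r\Omega[[\eps^{1/p^r}]]$ whose
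constant term is the identity. Let $\Omega^\circ$ be the largest subfield
$M\subseteq\Omega$ such that $\rho_\alpha(M)\subseteq M[[\eps]]$ for all $\alpha$.
It contains $L^s$, and the operators act on it. We have
$[\Omega^\circ:(\Omega^\circ)^Q]\leq Q^{\trdeg L}$, since this bound holds for all
finitely generated subfields. Define
\[
\Lambda_D(A)=\{\text{eigenvalues of the $(\Omega^\circ)^Q$-linear map }
D\colon\Omega^\circ\to\Omega^\circ\}\subset\Omega ,
\]
and put $\Lambda(A)=\bigcup_D\Lambda_D(A)$ and
$\chi_{D,A}=\prod_{\lambda\in\Lambda_D(A)}(t-\lambda)$. As $\Omega$ is purely
inseparable over $\Omega^\circ$, we have $\lambda\in\Lambda_D(A)$ if and only if
there is a non-zero $\varphi\in\Omega^\circ$ with
\begin{equation}\label{eq:Eigen}
D^{p^r}\varphi=\lambda^{p^r}\varphi\quad\text{for all large }r .
\end{equation}
We will use the following properties.
\begin{enumerate}[label=$(\roman*)$]
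\item\label{sp:mono} If $A\subseteq A'$, then
$\Lambda_D(A)\subseteq\Lambda_D(A')$, by \eqref{eq:Eigen}. Equality holds if $A'$
is algebraic over $A$.
\item\label{sp:roots} The roots of $P_{D,A}$ lie in $\Lambda_D(A)$, since
$L^s=L\otimes_{L^Q}(L^s)^Q$.
\item\label{sp:coeff} The coefficients of $\chi_{D,A}$ are purely inseparable over
$L$, since $\Aut(\Omega/L)$ commutes with the $\rho_\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:Integral}
Let $A\subseteq k(Y)$ be stable and let $C\subseteq k(Y)$ be a subalgebra. Assume
that every operator $D$ satisfies on $A$ a monic equation with coefficients in
$C^{Q(D)}$. Then the elements of $\Lambda(A)$ are integral over $C$.
\end{lemma}

\begin{proof}
Take $D,\lambda,\varphi$ as in \eqref{eq:Eigen}, and a power $q$ of $p$ with
$\varphi^q\in L^s$. Let $D'$ be obtained from $D$ by multiplying all orders by
$q$. Then $D'(\psi^q)=(D\psi)^q$ for $\psi\in\Omega^\circ$, and so
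$D'^{p^r}\varphi^q=\lambda^{qp^r}\varphi^q$. Let $P$ be the given monic polynomial
for $D'$, and put $Q'=Q(D')$. The map $P(D')$ kills $A$ and is linear over $Q'$-th
powers. Hence it kills $L^s$, which is spanned by $A$ over $(L^s)^{Q'}$. For large
$r$ we get $0=P(D')^{p^r}\varphi^q=P(\lambda^q)^{p^r}\varphi^q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Functions} in positive characteristic}
The spectra on two branches of $X$ need not agree where the branches meet. We
overcome this by iterating the construction.

Let $Y$ be a normal irreducible $\Gamma$-variety. Put $A_0(Y)=\OO(Y)$ and
\[
A_{i+1}(Y)=\{f\in\OO(Y)\mid f\text{ is algebraic over }k(\Lambda(A_i(Y)))\}.
\]
These algebras are stable, because $\Gamma$ permutes the operators and hence the
polynomials $\chi_{D,A_i(Y)}$. They are algebraically closed in $\OO(Y)$ and form a
decreasing sequence. So they are equal to a fixed algebra $A(Y)$ for large $i$. Put
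$e(Y)=\trdeg A(Y)$.

By Lemma~\ref{lem:Integral}, applied with the polynomials $P_{D,k(Y)}$, the
elements of $\Lambda(A_i(Y))$ are integral over $\OO(Y)$. From \ref{sp:roots},
\ref{sp:coeff} and the normality of $Y$ we see that the coefficients of
$P_{D,A_i(Y)}$ lie in $A_{i+1}(Y)^Q$, and that those of $\chi_{D,A_i(Y)}$ lie in the
perfect closure of $A_{i+1}(Y)$. In particular, Lemma~\ref{lem:NonConstant} shows
inductively that $e(Y)>0$ if $\Tr$ acts non-trivially on $Y$.

Let $B$ be the polynomial ring over $k$ in variables $z_{D,j}$, where $D$ is an
operator and $j\geq0$. Sending $z_{D,j}$ to the coefficient of $t^j$ in
$\chi_{D,A(Y)}$, we get a homomorphism $\Phi_Y$ from $B$ to the perfect closure of
$A(Y)$. By construction $A(Y)$ is algebraic over its image.

\begin{lemma}\label{lem:Restriction}
Let $h\colon R\to Y$ be a finite equivariant morphism of normal irreducible
$\Gamma$-varieties, not necessarily dominant. Then $e(R)\leq\trdeg h^*A(Y)$. If
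$\trdeg h^*A(Y)=e(Y)$, then $e(R)=e(Y)$ and $h^*\circ\Phi_Y=\Phi_R$.
\end{lemma}

\begin{proof}
We show by induction that $A_{i+1}(R)$ is algebraic over $h^*A_i(Y)$. Put $S=h(R)$.
The identity $P_{D,k(Y)}(D)=0$ holds on $\OO_Y$ and restricts to $k(S)$. By
Lemma~\ref{lem:Integral} the elements of $\Lambda(k(S))$ are integral over
$h^*\OO(Y)$, and $\Lambda(\OO(R))\subseteq\Lambda(k(R))=\Lambda(k(S))$ by
\ref{sp:mono}. This is the case $i=0$. If the claim holds for $i$, then
$\Lambda(A_{i+1}(R))\subseteq\Lambda(h^*A_i(Y))$ by \ref{sp:mono}. The latter set is
integral over $h^*A_{i+1}(Y)$, by Lemma~\ref{lem:Integral} applied with the
pull-backs of the $P_{D,A_i(Y)}$. This gives the claim for $i+1$.

Thus $A(R)$ is algebraic over $h^*A(Y)$, which is the first assertion. Under the
assumption of the second, $h^*$ is injective on $A(Y)$, and we regard $A(Y)$ as a
subalgebra of $\OO(R)$. It is algebraic over $k(\Lambda(A(Y)))$, so by
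\ref{sp:mono} and induction it lies in every $A_i(R)$. Hence $A(Y)\subseteq A(R)$
is an algebraic extension, and $\chi_{D,A(Y)}=\chi_{D,A(R)}$ for all $D$.
\end{proof}

Now let $X$ be as in Theorem~\ref{thm:Functions}, and let $Y_1,\ldots,Y_s$ be the
components of $\tilde X$, numbered so that $e:=e(Y_1)$ is maximal. Then $e>0$. The
$\Phi_{Y_j}$ together define a homomorphism $\Phi$ from $B$ to the perfect closure
of $\OO(\tilde X)$. Let $R$ be the normalization of an irreducible component of
$(\tilde X\times_X\tilde X)_{\mathrm{red}}$, with its two projections
$h_1,h_2\colon R\to\tilde X$. By Lemma~\ref{lem:Restriction} there are two
possibilities:
\begin{itemize}
\item $e(R)=e$, and $h_1^*\circ\Phi=\Phi_R=h_2^*\circ\Phi$;
\item $e(R)<e$, and the images of $h_1^*\circ\Phi$ and $h_2^*\circ\Phi$ both have
transcendence degree $<e$.
\end{itemize}
In the second case neither kernel is contained in the prime ideal
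$\ker\Phi_{Y_1}$. There are only finitely many $R$, so we can choose
$b\in B\setminus\ker\Phi_{Y_1}$ which lies in all these kernels. Then every
function in $\Phi(bB)$ is constant on the fibers of $\tilde X\to X$. As
$\Phi_{Y_1}(b)\neq0$ and $\Phi_{Y_1}(B)\neq k$, one of these functions is
non-constant on $Y_1$. A power of it is regular on $X$, by
Lemma~\ref{lem:Descent}.
\qed

\subsection{Proof of Theorem~\ref{thm:Functions} for normal varieties}
For the rest of this section $\operatorname{char}k=0$. Suppose that $X$ is normal
and $\OO(X)=k$. We replace $X$ by its smooth locus and use the notation of
\S\ref{sec:Slopes}.

Let $\Lg\neq0$ be the Lie algebra generated by the vector fields $\delta_1(x_2^j)$
and $\delta_2(x_1^j)$, $j\geq0$. By \eqref{eq:Bracket} we have $\Lg=[\Lg,\Lg]$.
Moreover, every $K$-linear action of $\Lg$ on a finite-dimensional $K$-vector space
is trivial. Indeed, on the $K$-span of the images of the $\delta_1(x_2^j)$ the
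bracket with $\delta_2(1)$ is both surjective and nilpotent. So this span is zero,
and likewise for the $\delta_2(x_1^j)$.

Let $\TTT$ be the subsheaf of the tangent sheaf generated by $\Lg$, and let
$\EEE=\TTT^\vee$. Let $\EEE_1\subseteq\EEE$ be the largest subsheaf of maximal slope,
and denote its slope by $-w$ and its rank by $s$. The image $\WWW$ of $\TTT$ in
$\EEE_1^\vee$ has slope $w$. It is generated by the image $V\neq0$ of $\Lg$ in
$H^0(X,\WWW)$, and so $w\geq0$. The $\GG_a$-actions belonging to the generators of
$\Lg$ preserve $\Lg$ and act trivially on $\Pic(X)$. Hence they preserve $\EEE_1$,
and the bracket induces an action of $\Lg$ on $\WWW$ and on $V$.

For $j\geq0$ let $F^j\subseteq K\otimes_kV$ consist of all $\sum f_i\otimes v_i$
such that
\[
\sum_if_i\cdot\gamma_1\cdots\gamma_l(v_i)=0\ \text{ in }\WWW_K
\quad\text{for all }l<j\text{ and }\gamma_1,\ldots,\gamma_l\in\Lg .
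\]
We claim that $F^\infty=\bigcap_jF^j$ has finite codimension. If $w=0$, then the
determinant of $s$ generically independent sections of $\WWW$ vanishes on no
divisor. So $\WWW$ is free, and $V$ is finite-dimensional because $\OO(X)=k$.

Assume that $w>0$. For an element of $F^j$, the above sum with $l=j$ is symmetric
in $\gamma_1,\ldots,\gamma_j$, since commutators shorten the word. It depends
$K$-linearly on $\gamma_1\in\TTT_K$, since a $K$-linear combination of elements of
$\Lg$ which is zero as a vector field acts $K$-linearly on $\WWW_K$. We thus get an
embedding
\[
F^j/F^{j+1}\hookrightarrow\Hom_K(\TTT_K^{\otimes j},\WWW_K).
\]
Let $d_j$ be the dimension of the left-hand side, so that $d_0=s$. Given $r$, choose
a subspace $V'\subseteq V$ such that $K\otimes V'$ is a complement of $F^{r+1}$. The
$F^j$ induce a filtration of the free sheaf $\OO_X\otimes V'$. Since $\Lg$ generates
$\TTT$, its $j$-th graded piece, for $j\leq r$, is a subsheaf of rank $d_j$ of
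\[
\EEE^{\otimes j}\otimes\WWW
=\EEE^{\otimes j}\otimes\textstyle\bigwedge^{s-1}\EEE_1\otimes\det\WWW
\subseteq\EEE^{\otimes(j+s-1)}\otimes\det\WWW .
\]
By Lemma~\ref{lem:Slopes} its slope is at most $-(j+s-1)w+sw=(1-j)w$. The degrees
add up to $0$, and so $\sum_{j=2}^r(j-1)d_j\leq s$. Hence $d_j=0$ for $j>s+1$, and
the claim follows.

The Lie algebra $\Lg$ acts $K$-linearly on $K\otimes V$ through the second factor,
and it preserves $F^\infty$. So it acts trivially on the quotient. As
$F^\infty\subseteq F^1$, it acts trivially on $V$. This means that
$\Lg=[\Lg,\Lg]$ maps to zero in $V$, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:Functions} for seminormal varieties}
Assume that $n\geq3$. Let $Y$ be a component of $\tilde X$ and $K=k(Y)$. We will
attach to each point of $Y$ a finite subset of $\AA^1$ which depends only on its
image in $X$. Extend $\delta_1$ to a $K$-linear map
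$R:=K[x_2,\ldots,x_n]\to\Der_k(K)$, and extend $\delta_2$ in the same way. Their
kernels have finite codimension.
\ps
(a) The largest ideal $I\subseteq R$ contained in $\ker\delta_1$ has finite
codimension. To see this, let $f\in K[x_3]\cap\ker\delta_2$ and $h\in\ker\delta_1$.
When we expand the bracket of the two zero vector fields $\delta_2(f)$ and
$\delta_1(h)$, the terms in which a coefficient is differentiated sum to zero. So
\eqref{eq:Bracket} gives $\delta_1(f\cdot\partial h/\partial x_2)=0$. These
derivatives $\partial h/\partial x_2$ form a subspace of finite codimension in $R$.
Imposing finitely many further linear conditions on $f$, we find $0\neq f\in K[x_3]$
with $\delta_1(fR)=0$. By symmetry $I$ contains a non-zero polynomial in each of
$x_2,\ldots,x_n$. Note that $I\neq R$, since $\delta_1(1)\neq0$ by
Lemma~\ref{lem:Stabilizers}.
\ps
(b) Choose monomials $r_1,\ldots,r_l$ which span $R/I$. The map
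$h\mapsto(\delta_1(hr_j))_j$ has kernel $I$ and sends $\OO_Y[x_2,\ldots,x_n]$ into a
coherent sheaf. So the closure $\Sigma_1\subset Y\times\AA^{n-1}$ of the zero set of
$I$ is finite over $Y$. It is stable under the diagonal action of the translations
and of the $e_2(f)$, $f\in k[x_3]$, because these normalize the group of all
$e_1(h)$.

For $\xi\in Y$ let $C_1(\xi)\subset\AA^1$ be the set of $x_3$-coordinates of the
points of $\Sigma_1$ over $\xi$. Every component of $\Sigma_1$ dominates the normal
variety $Y$. Hence there is a monic polynomial $P_Y\in\OO(Y)[x_3]$, squarefree over
$K$, such that $C_1(\xi)$ is the set of roots of $P_Y(\xi)$ for all $\xi$. Define
$\Sigma_2$ and $C_2(\xi)$ by exchanging the indices $1$ and $2$.
\ps
(c) For $i=1,2$ let $J_i(\xi)$ be the set of $f\in k[x_3]$ such that $\delta_i(f)$
vanishes at $\xi$, and let $N_i(\xi)\subseteq\AA^1$ be its common zero set. We have
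$f\in J_i(\xi)$ if and only if the connected group $e_i(kf)$ fixes $\xi$. So
$N_i(\xi)$ depends only on $\nu(\xi)\in X$.

A power of $P_Y$ lies in $I$, and hence a power of $P_Y(\xi)$ lies in $J_1(\xi)$.
Thus $N_1(\xi)\subseteq C_1(\xi)$. If $f\in J_2(\xi)$, then $e_2(kf)$ preserves the
finite fiber of $\Sigma_1$ over $\xi$ and therefore fixes its points. Thus
$C_1(\xi)\subseteq N_2(\xi)$. By symmetry
$N_2(\xi)\subseteq C_2(\xi)\subseteq N_1(\xi)$, and so $C_1(\xi)=N_1(\xi)$ depends
only on $\nu(\xi)$.
\ps
(d) Let $m\geq1$ be the maximal degree of the $P_Y$. Define
$\Delta,\sigma\in\OO(\tilde X)$ to be the discriminant and the sum of the roots of
$P_Y$ on the components with $\deg P_Y=m$, and zero on the others. If $C_1(\xi)$ has
fewer than $m$ elements, then $\Delta$ and $\Delta\sigma$ vanish at $\xi$. Otherwise
their values are determined by $C_1(\xi)$. If $X$ is seminormal, then both functions
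lie in $\OO(X)$, by Lemma~\ref{lem:Descent}. On a component with $\deg P_Y=m$ we have
$\Delta\neq0$ and $\sigma(\tau_a\xi)=\sigma(\xi)+ma_3$. So one of the two functions
is not constant.
\qed

\subsection{Proof of Theorem~\ref{thm:Functions} in dimension less than
\texorpdfstring{$2n$}{2n}}
Let $X$ be irreducible with $\dim X<2n$, and let $\xi\in X$. By
Lemma~\ref{lem:Stabilizers} the Lie algebra of the stabilizer $\Aff_\xi$ maps
isomorphically onto a subalgebra $\mathfrak h\subseteq\mathfrak{gl}_n$ of codimension
$\leq n-1$. It is classical that a proper subalgebra of $\mathfrak{sl}_n$ has
codimension $\geq n-1$, and that it is parabolic, hence self-normalizing, if equality
holds. So $\mathfrak h$ contains $\mathfrak{sl}_n$ or the identity matrix.

Thus at each point either $\delta_1(x_2)$ or the vector field of the scalar matrices
is tangent to the $\Tr$-orbit. The fields $\delta_1(1),\ldots,\delta_n(1)$ are
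linearly independent everywhere, so these are closed conditions, and one of them holds
on all of $X$. The corresponding vector field has the form $\sum f_i\delta_i(1)$ with
$f_i\in\OO(X)$. It does not commute with $\delta_2(1)$, and so some $f_i$ is not
constant.
\qed

\section{Proof of the Main Theorem}

\subsection{The ring of regular functions}
Let $X$ be connected with $\Aut(X)\simeq\Aut(\AA^n)$. We identify the two groups by an
isomorphism as in Theorem~\ref{thm:Algebraic}. The modification of a translation by an
invariant function in the next proof is taken from \cite{KRS21}.

\begin{proposition}\label{prop:Ring}
If $\OO(X)\neq k$, then $\OO(X)=k[y_1,\ldots,y_n]$ is a polynomial ring, and
$y_i(\tau_a\xi)=y_i(\xi)+a_i^q$ for all $\xi\in X$ and $a\in k^n$. Here $q=1$ in
characteristic zero, and $q$ is a power of $p$ in characteristic $p$.
\end{proposition}

\begin{proof}
Let $f\in\OO(X)^{\Tr}$ and $0\neq v\in k^n$. The automorphism
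$\xi\mapsto\tau_{f(\xi)v}\,\xi$ commutes with $\Tr$, which is its own centralizer. So
it is a translation, and $(f(\xi)-f(\xi'))v\in\Tr_\xi+\Tr_{\xi'}$ for all
$\xi,\xi'\in X$. This holds for every $v$, while $\Tr_\xi+\Tr_{\xi'}$ is finite by
Lemma~\ref{lem:Stabilizers}. Hence $\OO(X)^{\Tr}=k$.

An orbit map gives an equivariant homomorphism $\OO(X)\to\OO(\Tr)=k[x_1,\ldots,x_n]$.
Its kernel is a rational module of the unipotent group $\Tr$ without non-zero
invariants, so it is zero. Its image $A$ is stable under translations and is therefore
the span of all matrix coefficients of the $\Tr$-module $\OO(X)$. Since $\GL_n$ acts
on $\OO(X)$ and normalizes $\Tr$, it follows that $A$ is stable under $\GL_n$.

Thus $A$ is spanned by monomials, and it is stable under permutations of the variables
and under Hasse derivatives. If $x_i$ occurs with exponent $m>0$ in a monomial of $A$,
we get $x_i^m\in A$ and then $x_i^{q'}\in A$. Here $q'$ is the largest power of $p$
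dividing $m$, and $q'=1$ in characteristic zero. If $q$ is the least $q'$ which occurs,
then $A=k[x_1^q,\ldots,x_n^q]$. Let $y_i$ be the preimage of $x_i^q$.
\end{proof}

\subsection{Proof of the Main Theorem}
Assume first that $\OO(X)\neq k$. Let $\pi=(y_1,\ldots,y_n)\colon X\to\AA^n$ be given by
Proposition~\ref{prop:Ring}. It is surjective. Let $Z'$ be its schematic fiber over $0$,
and let $\operatorname{Fr}\colon\AA^n\to\AA^n$ raise the coordinates to the $q$-th
power. Then
\[
\AA^n\times Z'\to\AA^n\times_{\operatorname{Fr},\AA^n,\pi}X,\qquad
(a,z)\mapsto(a,\tau_az)
\]
is an isomorphism over $\AA^n$, with inverse $(a,\xi)\mapsto(a,\tau_{-a}\xi)$. For
$Z=Z'_{\mathrm{red}}$ we obtain a finite bijective morphism $\AA^n\times Z\to X$, which
is an isomorphism if $q=1$. A power of any $f\in\OO(Z)$ descends to a $\Tr$-invariant
function on $X$, and so $\OO(Z)=k$. If $q=1$, then $\Aut(Z)$ is a subgroup of $\Aut(X)$
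which centralizes $\Tr$ and meets it trivially, so it is trivial. Together with
Theorem~\ref{thm:Functions} this proves \ref{main:p} and \ref{main:0}.
\ps
It remains to prove \ref{main:affine}. If $X$ is quasi-affine, then $\OO(X)\neq k$, and
the surjective morphism $\pi\colon X\to\Spec\OO(X)$ is an open immersion. So
$X\simeq\AA^n$. If $\dim X\leq n$, then by Lemma~\ref{lem:Stabilizers} every $\Tr$-orbit
has dimension $n$. Hence the orbits are closed and are the irreducible components of
$X$. Being connected, $X$ is a single orbit. So it is affine, and the previous case
applies.
\qed

\section{Proof of Theorem~\ref{thm:Examples}}

\subsection{A smooth example in positive characteristic}
Let $S=\Spec k[x_1,\ldots,x_n]$ and $Y=\Spec k[x_1^p,\ldots,x_n^p]$. Then $M=\OO(S)$ is
a free $\OO(Y)$-module of rank $p^n$, and we put
\[
P=\Proj\Sym_{\OO(Y)}M\simeq Y\times\PP^{p^n-1}.
\]
The multiplication $M\otimes_{\OO(Y)}\OO(S)\to\OO(S)$ defines a closed embedding
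$S\hookrightarrow P$ over $Y$, of codimension $p^n-1\geq3$. Let $X$ be the blow-up of
$P$ along $S$. It is smooth, irreducible and quasi-projective, and the projection
$\pi\colon X\to Y$ identifies $\OO(Y)$ with $\OO(X)$. The construction is natural, so
$\Aut(S)=\Aut(\AA^n)$ acts on $X$. The composition $\Aut(S)\to\Aut(X)\to\Aut(Y)$ raises
coefficients to the $p$-th power and is bijective.

Outside the exceptional divisor $E$ the morphism $\pi$ is smooth. Its restriction to
$E$ factors through $S\to Y$, whose differential is zero. So $d\pi$ has rank
$\leq1<n$ along $E$, and $E$ is exactly the locus where $\pi$ is not smooth.

Let $g\in\Aut(X)$ act trivially on $Y$. It preserves $E$ and so restricts to a
$Y$-automorphism of $P\setminus S$. This automorphism preserves the class of $\OO(1)$,
which is the effective generator of $\Pic(P\setminus S)\simeq\ZZ$. Since
$H^0(P\setminus S,\OO(1))=M$, it extends to an automorphism of $P$ given by some
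$\varphi\in\GL(M)$. The extension preserves $S$, and it is the identity on $S$ because
$S\to Y$ is bijective. Hence the surjections $m\otimes f\mapsto mf$ and
$m\otimes f\mapsto\varphi(m)f$ differ by a unit of $\OO(S)$. So $\varphi$ is a scalar
and $g$ is the identity. This shows that $\Aut(X)\simeq\Aut(\AA^n)$.

If $X\simeq\AA^n\times Z$, then $Z$ is smooth, and $\OO(Z)=k$ by comparing transcendence
degrees. Then $\pi$ would be isomorphic to the first projection, which is smooth. This
is a contradiction.

\subsection{An example without functions in characteristic zero}
We regard $\tilde X=\AA^n\times\PP^n$, with coordinates $x=(x_1,\ldots,x_n)$ and
$(v_0:\cdots:v_n)$, as the projective completion of the tangent bundle of $\AA^n$. On
the chart $v_0=1$, with $v=(v_1,\ldots,v_n)$, an element $g\in\Aut(\AA^n)$ acts by
$(x,v)\mapsto(g(x),dg_x(v))$. We pinch $\tilde X$, in the sense of \cite{Fer03}, along
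the zero section $S$ and along $H=\{v_0=0\}$. Explicitly, we replace the coordinate
rings of the standard charts by the finitely generated subalgebras
\begin{align*}
A_0&=k[x_1+v_1,\ldots,x_n+v_n]+(v_1,\ldots,v_n)^2\subset k[x,v],\\
A_i&=k\bigl[x,\,v_1/v_i,\ldots,v_n/v_i,\,(v_0/v_i)^2,\,(v_0/v_i)^3\bigr],
\qquad i=1,\ldots,n.
\end{align*}
Their spectra glue to a variety $X$. Its normalization $\tilde X\to X$ is bijective and
fails to be an isomorphism exactly along $S\cup H$. The line bundle $\OO(2)$ descends to
$X$ together with the sections $v_0^2,\ldots,v_n^2$. Their non-vanishing loci are the
affine charts, so $X$ is quasi-projective.

Since $g(x)+dg_x(v)\equiv g(x+v)$ modulo $(v_1,\ldots,v_n)^2$, the group $\Aut(\AA^n)$
preserves $A_0$. It also respects the pinching along $H$, because it is linear on the
fibers. So it acts faithfully on $X$.

Conversely, an automorphism of $X$ lifts to $\tilde X$ and induces an automorphism $g$
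of $\Spec\OO(\tilde X)=\AA^n$. It preserves both $S$ and $H$, whose dimensions $n$ and
$2n-1$ differ. So it has the form $(x,v)\mapsto(g(x),G(x)v)$ with $G\in\GL_n(k[x])$.
The components of $g(x)+G(x)v$ must lie in $A_0$, which forces $G(x)=dg_x$. Hence
$\Aut(X)\simeq\Aut(\AA^n)$.

Finally, a function $f\in\OO(\tilde X)=k[x]$ lies in $A_0$ only if $f(x)\equiv f(x+v)$
modulo $(v_1,\ldots,v_n)^2$, that is, only if $df=0$. In characteristic zero this gives
$\OO(X)=k$, and in particular $X$ is not a product $\AA^n\times Z$.
\qed

\end{document}
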